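\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\II}{$\mathrm{II}_1$}
\newcommand{\Blin}{B_{\mathrm{lin}}}
\newcommand{\Clin}{C_{\mathrm{lin}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator*{\Av}{Av}

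\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Rigidity of support expansion algebras]{Rigidity of support expansion \cstar-algebras of \II\ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braga, Eisner, and Sherman attached a support expansion \cstar-algebra to every represented von Neumann algebra with a trace, and proposed a rigidity theory for such quantum uniform Roe algebras. We prove a rigidity theorem for \II\ factors with separable predual. Two such factors have stably isomorphic support expansion \cstar-algebras if and only if one is virtually isomorphic to the other or to its opposite. More generally, we classify up to stable isomorphism the quantum uniform Roe algebras of all coarse structures which contain the factor and have linearly controlled support expansion. In particular, the \cstar-algebra generated by a \II\ factor and its commutant determines the factor up to amplification and anti-isomorphism.
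\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about recovering a \II\ factor from the \cstar-algebra generated by the operators which enlarge supports by at most a fixed ratio. Algebras of this kind were introduced for measure spaces by B.~M.~Braga, J.~Eisner, and D.~Sherman \cite{BES1}. The same authors defined them for von Neumann algebras with a trace in \cite{BES2}, where they are the main new examples of \emph{quantum uniform Roe algebras}. We determine exactly what the stable isomorphism class of such an algebra knows about a \II\ factor.

The model is the rigidity theory of uniform Roe algebras. Following \cite{SW,BF}, it was proved in \cite{BBFKVW} that uniformly locally finite metric spaces with stably isomorphic uniform Roe algebras are coarsely equivalent. There are now versions for Roe algebras \cite{MV}, for bijective coarse equivalence \cite{Vig,Kru}, and for arbitrary uniformly locally finite coarse spaces \cite{Zha}. These theorems concern discrete spaces, and rank one projections are central to their proofs. Beyond that setting, \cite{BES1} compares support expansion algebras on $L^2(\R)$ under inclusion. The closest result on abstract isomorphisms that we know is \cite[Proposition 5.14]{BES2}: for \II\ factors without property $\Gamma$, isomorphisms of support expansion algebras are spatially implemented. It is presented there as a possible step toward rigidity.

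We now set up the objects and state the results. All \II\ factors have separable predual, and $\tau$ denotes the normalized trace on any of them. Let a \II\ factor $M$ act on $H=L^2(M)$, so that $M'\cong M^{\op}$. The \emph{left support} $s_l(a)$ of $a\in\cB(H)$ is the smallest projection $p\in M$ with $pa=a$.

\begin{definition}[\cite{BES2}]
For $\lambda>0$, let $B_\lambda(M)$ be the set of $a\in\cB(H)$ such that
\[
\tau(s_l(ap))\le\lambda\tau(p)\quad\text{and}\quad\tau(s_l(a^*p))\le\lambda\tau(p)\quad\text{for all projections }p\in M.
\]
The union $\Blin(M)=\bigcup_\lambda B_\lambda(M)$ is a $*$-algebra. Its norm closure $\Clin(M)$ is the \emph{support expansion \cstar-algebra of $M$}.
\end{definition}

For $\ell^\infty(\N)$ and $L^\infty(\R)$, the same formula gives the algebras $C_{\mathrm{RC}}$ and $C_{\langle x\rangle}$ of \cite{BES1}. The first is the uniform Roe algebra of the largest uniformly locally finite coarse structure on $\N$.

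A Hilbert bimodule over two \II\ factors is \emph{bifinite} if its left and right dimensions are finite. The factors are \emph{virtually isomorphic} if they admit a nonzero bifinite bimodule, that is, if one is a finite index subfactor of an amplification of the other.

\begin{theoremi}[Proved as Corollary \ref{cor:lin}]\label{A}
Let $M_1$ and $M_2$ be \II\ factors. Then $\Clin(M_1)$ and $\Clin(M_2)$ are stably isomorphic if and only if $M_1$ is virtually isomorphic to $M_2$ or to $M_2^{\op}$.
\end{theoremi}

Theorem \ref{A} is the extreme case of a rigidity theorem for a whole poset of algebras.

\begin{definition}
An \emph{admissible algebra over $M$} is a $*$-algebra $\cA$ with $M\cup M'\subseteq\cA\subseteq\Blin(M)$.
\end{definition}

The closures of admissible algebras are precisely the quantum uniform Roe algebras of the quantum coarse structures on $M$ whose union contains $M$ and lies in $\Blin(M)$ (Remark \ref{rem:qura}). The upper bound is the analogue of uniform local finiteness, and the lower bound is automatic in the classical case, where $M=M'$. No metrizability is assumed.

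Let $S$ be $M$ or $M'$. We will see that every finitely generated $S$-subbimodule of $\cA$ is isomorphic to the space of bounded vectors of a bifinite $S$-bimodule. Let $\cC_S(\cA)$ be the class of finite direct sums of the bifinite bimodules arising in this way. This class determines $\cA$, and its members play the role of entourages. The next definition imitates the classical description of a coarse equivalence as a relation which carries entourages to entourages in both directions.

\begin{definition}\label{def:ce}
Let $\cC_1$ and $\cC_2$ be classes of bifinite bimodules over \II\ factors $Q$ and $S$, respectively. They are \emph{coarsely equivalent} if there is a nonzero bifinite $Q$--$S$-bimodule $\cL$ such that
\[
\cL\boxtimes_S\cK_2\boxtimes_S\overline{\cL}\in\cC_1\quad\text{and}\quad
\overline{\cL}\boxtimes_Q\cK_1\boxtimes_Q\cL\in\cC_2\qquad\text{for all }\cK_1\in\cC_1,\ \cK_2\in\cC_2.
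\]
\end{definition}

\begin{theoremi}[Proved as Theorem \ref{thm:main}]\label{B}
Let $\cA_1$ and $\cA_2$ be admissible algebras over \II\ factors $M_1$ and $M_2$. Their norm closures are stably isomorphic if and only if $\cC_{M_1}(\cA_1)$ is coarsely equivalent to $\cC_{M_2}(\cA_2)$ or to $\cC_{M_2'}(\cA_2)$.
\end{theoremi}

This covers Popa's \cstar-algebras $\mathrm{C}^*(M,e_P,M')$ of finite index subfactors $P\subseteq M$ \cite{Pop99}. At the bottom of the poset is $\mathrm{C}^*(M,M')$, whose ideals were used by Connes to detect injectivity and property $\Gamma$ \cite{Con}. It turns out to remember the factor itself.

\begin{theoremi}[Proved as Corollary \ref{cor:connes}]\label{C}
Let $M_1$ and $M_2$ be \II\ factors in standard form. Then $\mathrm{C}^*(M_1,M_1')$ and $\mathrm{C}^*(M_2,M_2')$ are stably isomorphic if and only if $M_1$ is isomorphic to an amplification of $M_2$ or of $M_2^{\op}$.
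\end{theoremi}

The core of the proof is a dichotomy which locates the \II\ factors contained in these \cstar-algebras. One consequence is a form of embedding rigidity.

\begin{theoremi}[Proved as Corollary \ref{cor:emb}]\label{D}
A \II\ factor which is isomorphic to a unital \cstar-subalgebra of $\Clin(M)$ embeds into an amplification of $M$ or of $M^{\op}$.
\end{theoremi}

We do not pass through spatial implementation, and property $\Gamma$ plays no role. Section \ref{sec:ops} shows that controlled operators generate bifinite bimodules, which is reminiscent of Kwapie\'n's description of operators on $L^0$ \cite{Kwa}. The proof adapts Flanders' argument for matrix spaces of bounded rank \cite{Fla}, and then unitarizes by a fixed point theorem, in the spirit of \cite{VZ}. Section \ref{sec:poset} builds a canonical state. Its GNS space is modelled on the symmetric enveloping algebras of Popa \cite{Pop99} and Longo and Rehren \cite{LR}. Section \ref{sec:dich} proves the dichotomy. There we combine the convexity argument from Popa's intertwining-by-bimodules \cite{Pop06} with a random sum of unitaries, and with a diagonal argument akin to the equi-approximability lemma of \cite{BF}. Section \ref{sec:morita} shows that an isomorphism cannot separate the canonical states, and deduces Theorem \ref{B}. Section \ref{sec:ends} draws the consequences.

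\section{Preparatory lemmas about rank and bimodules}

We write $U(S)$ for the unitary group of $S$ and $[\,\cdot\,]$ for closed linear span. A \II\ factor is algebraically simple and has a unique tracial state. In particular, unital $*$-homomorphisms between \II\ factors preserve the trace and are normal.

\subsection{Rank}
Let $N$ be a \II\ factor, and let $\Tr$ be the trace on $N\bar\otimes\cB(\ell^2)$ which extends $\tau$ on a corner. If $T$ is a rectangular matrix over $N$, or an $L^2$-limit of such matrices, its left and right supports have the same trace, denoted $\rk T$. Rank is subadditive, is additive on direct sums, and does not increase under multiplication on either side.

\begin{lemma}\label{lem:lsc}
If $\|T_n-T\|_2\to0$, then $\rk T\le\liminf_n\rk T_n$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the ranks converge to the lower limit. Let $h$ be a weak$^*$ cluster point of the left supports of the $T_n$. Then $0\le h\le1$ and $hT=T$, so $h$ dominates the left support of $T$. Finally, $\Tr$ is weak$^*$ lower semicontinuous.
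\end{proof}

\begin{lemma}[cf.\ \cite{Fla}]\label{lem:flanders}
Let $r>0$, and let $\cT$ be a finite dimensional linear space of columns in $N^k$, all of rank at most $r$. There are projections $f\in M_k(N)$ and $p\in N$ with $\Tr f\le r$, $\tau(p)\le2r$, and $f^\perp Tp^\perp=0$ for all $T\in\cT$.
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_d$ be a basis of $\cT$ and let $D=\sup_{T\in\cT}\rk T$. Pick $T_0\in\cT$ with $\rk T_0\ge D-r/d$, and let $f$ and $p_0$ be its left and right supports. As $s\to0$,
\[
(f+s^{-1}f^\perp)(T_0+s^2T_j)(p_0+s^{-1}p_0^\perp)\longrightarrow T_0+f^\perp T_jp_0^\perp.
\]
By Lemma \ref{lem:lsc}, $\rk T_0+\rk(f^\perp T_jp_0^\perp)\le D$, so $\rk(f^\perp T_jp_0^\perp)\le r/d$. Let $p$ be the join of $p_0$ and the right supports of the $d$ columns $f^\perp T_jp_0^\perp$.
\end{proof}

\subsection{Bifinite bimodules}
Let $Q$ and $S$ be \II\ factors. Script letters $\cK,\cL,\dots$ denote Hilbert bimodules with normal actions. Such a bimodule is \emph{right-finite} if its right dimension is finite, and \emph{left-finite} is defined likewise. By polar decomposition, two subbimodules which are not orthogonal contain isomorphic nonzero subbimodules.

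We use the following standard facts \cite{Sun,Bis}. Every bifinite $Q$--$S$-bimodule is of the form
\[
\cK=\theta(1)L^2(S)^n,
\]
where $\theta\colon Q\to M_n(S)$ is a $*$-homomorphism and $\theta(Q)$ has finite index in $\theta(1)M_n(S)\theta(1)$. The left bounded and right bounded vectors of $\cK$ coincide. They form the algebraic bimodule $\cK^\circ=\theta(1)S^n$, which is finitely generated on each side. Bifinite bimodules are finite direct sums of irreducible ones and are closed under conjugation and fusion, with $(\cK\boxtimes_S\cL)^\circ=\cK^\circ\otimes_S\cL^\circ$. An algebraic bimodule map $\cK^\circ\to\cL^\circ$ is given by a matrix over $S$, so it is bounded. Thus $\cK^\circ$ determines $\cK$.

The next lemma is surely known to experts.

\begin{lemma}\label{lem:ss}
Let $\cK$ be bifinite. Every algebraic subbimodule $W\subseteq\cK^\circ$ equals $[W]^\circ$. Hence every algebraic quotient of $\cK^\circ$ is isomorphic to $\cL^\circ$ for a subbimodule $\cL\subseteq\cK$.
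\end{lemma}

\begin{proof}
We may assume that $[W]=\cK\ne0$. Put $\cP=\theta(1)M_n(S)\theta(1)$ and identify $Q$ with $\theta(Q)$. The set $I=\{b\in\cP: b\cK^\circ\subseteq W\}$ is a right ideal of $\cP$ with $QI\subseteq I$, and it contains $ww^*$ for each $w\in W$. The supports of finite sums of these elements increase to $1$. Taking spectral projections, we see that $I$ contains projections of trace arbitrarily close to $1$.

Let $\gamma=[\cP:Q]$ and let $E\colon\cP\to Q$ be the trace preserving expectation. The Pimsner--Popa inequality \cite{PP} says that $b\le\gamma E(b)$ for all $b\ge0$. Choose a projection $g\in I$ with $\tau(1-g)<1/(2\gamma)$. The spectral projection $e\in Q$ of $E(1-g)$ for $[0,1/(2\gamma)]$ is nonzero, and $e(1-g)e\le e/2$. So $ege\in I$ is invertible in $e\cP e$, and $e\in I$. Now $I\cap Q$ is a nonzero two-sided ideal of $Q$, and therefore $1\in I$.
\end{proof}

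Suppose that $Q$ and $S$ act normally on nonzero Hilbert spaces $H_1$ and $H_2$. The bimodule maps $\cK^\circ\to\cB(H_2,H_1)$ are exactly the maps $\vec x\mapsto c\vec x=\sum_ic_ix_i$, where $c=(c_1,\dots,c_n)$ is a row of operators such that
\begin{equation}\label{eq:row}
yc=c\,\theta(y)\qquad\text{for all }y\in Q.
\end{equation}
If this map is an isomorphism onto $W$, we call $c$ a \emph{basis} of $W$. A row satisfying \eqref{eq:row} is the same as a $Q$-module map $\theta(1)H_2^n\to H_1$. Since $Q$ is a factor, nonzero rows exist whenever $\cK\neq0$. If $c$ and $c'$ both satisfy \eqref{eq:row}, then
\begin{equation}\label{eq:comm}
\sum_ic_i'uc_i^*\in Q'\qquad\text{for all }u\in S',
\end{equation}
because $u\otimes1_n$ commutes with $\theta(Q)$.

\section{Operators with controlled support expansion, the \texorpdfstring{\II}{II1} case}\label{sec:ops}

Fix $M\subseteq\cB(H)$ in standard form, and write $N=M'$ and $B_\lambda=B_\lambda(M)$. Since $s_l(ap)$ is the projection onto $[NapH]$, we have
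\[
M\cup N\subseteq B_1,\qquad B_\lambda+B_\mu\subseteq B_{\lambda+\mu},\qquad B_\lambda B_\mu\subseteq B_{\lambda\mu},
\]
and $\Span NaN\subseteq B_\lambda$ whenever $a\in B_\lambda$. An operator $a$ \emph{quasi-normalizes} $N$ if there are $a_1,\dots,a_k\in\cB(H)$ with $aN\subseteq\sum_iNa_i$ and $Na\subseteq\sum_ia_iN$. This section proves the following description of $\Blin(M)$.

\begin{theorem}\label{thm:structure}
For $a\in\cB(H)$, the following are equivalent.
\begin{enumerate}
\item $a\in\Blin(M)$.
\item $\Span NaN\cong\cK^\circ$ for a bifinite $N$-bimodule $\cK$.
\item $a$ quasi-normalizes $N$.
\end{enumerate}
If $a\in B_\lambda$, both dimensions of $\cK$ are at most $\lambda$. Moreover, $\Blin(M)=\Blin(N)$.
\end{theorem}

For the preparatory results, fix a nonzero $a\in B_\lambda$ and put $W=\Span NaN$. We identify $H$ with $L^2(N)$, on which $N$ acts from the left. We write $w(\eta)$ for the value of an operator $w$ at $\eta\in N\subseteq H$. The rank of a column $(\xi_i)\in H^k$ is the $N$-dimension of $[\sum_iN\xi_i]$. Applying the definition of $B_\lambda$ to the projection onto $[N\xi]$ therefore gives
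\begin{equation}\label{eq:col}
\rk\,(w_i(\xi))_{i\le k}\le\lambda\rk\xi\qquad\text{for all }w_1,\dots,w_k\in W,\ \xi\in H.
\end{equation}

\subsection{Two estimates}

\begin{lemma}\label{lem:infty}
If $w\in B_\lambda$ and $x\in N$, then $w(x)\in N$ and $\|w(x)\|\le\sqrt\lambda\,\|w\|\|x\|$.
\end{lemma}

\begin{proof}
For a partial isometry $v\in N$ we have $\rk v=\|v\|_1=\|v\|_2^2$. By Cauchy--Schwarz,
\[
\|w^*(v)\|_1\le(\rk w^*(v))^{1/2}\|w^*(v)\|_2\le\sqrt\lambda\,\|w\|\|v\|_1.
\]
If $y\in N$ and $|y|$ has finite spectrum, then $y=\sum_jt_jv_j$ with $t_j\geq0$, partial isometries $v_j$, and $\|y\|_1=\sum_jt_j\|v_j\|_1$. Such $y$ are norm dense in $N$. So $|\langle w(x),y\rangle|\le\sqrt\lambda\,\|w\|\|x\|\|y\|_1$ for all $y\in N$, and the lemma follows by duality.
\end{proof}

\begin{lemma}\label{lem:gram}
For $w_1,\dots,w_k\in W$ and $\eta_1,\dots,\eta_l\in N$, the matrix $\Gamma=(w_i(\eta_j))_{i,j}$ has rank at most $\lambda$.
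\end{lemma}

\begin{proof}
Let $(e_{rs})$ be matrix units of a unital copy of $M_m(\C)$ in $N$. For $\xi\in e_{11}N$, the column $T_\xi=(w_i(e_{r1}\xi))_{i,r}\in N^{km}$ has rank at most $\lambda/m$ by \eqref{eq:col}. Apply Lemma \ref{lem:flanders} to the $T_\xi$ with $\xi\in\Span\{e_{1r}\eta_j\}_{r,j}$. We obtain projections with $\Tr f\le\lambda/m$, $\tau(p)\le2\lambda/m$, and $T_\xi p^\perp=fT_\xi p^\perp$ for these $\xi$.

Let $\Pi_r\colon N^{km}\to N^k$ select the entries with second index $r$. The $j$th column of $\Gamma$ is $\sum_r\Pi_rT_{e_{1r}\eta_j}$. Hence $\Gamma(p^\perp\otimes1_l)$ is a sum of $m$ matrices of the form $\Pi_rfY_r$, and it has rank at most $\lambda$. So $\rk\Gamma\le\lambda+2l\lambda/m$. Let $m\to\infty$.
\end{proof}

\subsection{An invariant inner product}
We use the Ryll-Nardzewski theorem \cite{NA} in the following form. Let a group $G$ act by weakly continuous affine maps on a nonempty weakly compact convex subset $Z$ of a Banach space. If $\inf_{h\in G}\|h\cdot z-h\cdot z'\|>0$ for all $z\ne z'$ in $Z$, then there is a fixed point.

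\begin{proposition}\label{prop:inner}
There is an inner product on $W$ whose completion is an $N$-bimodule $\cK$ of left dimension at most $\lambda$, in which the elements of $W$ are left and right bounded.
\end{proposition}

\begin{proof}
\emph{Step 1: a representation in a finite von Neumann algebra.}
Let $G=\{g_1,g_2,\dots\}$ be a countable $\|\cdot\|_2$-dense subgroup of $U(N)$. Let $\ell$ be the word length in which $g_n^{\pm1}$ has weight $n$. At most $3^r$ elements have length $r$, so $\sum_g4^{-\ell(g)}<\infty$. For $\eta\in N$, consider the column
\[
\mathbf a(\eta)=\big(2^{-\ell(g)}a(g\eta)\big)_{g\in G}.
\]
By Lemma \ref{lem:infty}, the operators $z_g=\mathbf a(g)\mathbf a(g)^*\in N\bar\otimes\cB(\ell^2(G))$ have norm bounded by a constant $C$. The bounded weighted shifts $(S_h\zeta)_g=2^{\ell(gh)-\ell(g)}\zeta_{gh}$ form a representation of $G$, and $\mathbf a(h\eta)=S_h\mathbf a(\eta)$.

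Put $z=\sum_n2^{-n}z_{g_n}$. Its support $f$ is the join of the left supports of the $\mathbf a(g)$. By Lemmas \ref{lem:gram} and \ref{lem:lsc}, $\Tr f\le\lambda$. Each $S_h$ maps the range of $f$ onto itself. So $\rho(h)=S_hf$ is a representation of $G$ by invertible elements of $\cP=f(N\bar\otimes\cB(\ell^2(G)))f$. For $D\in\cP$, write $h\cdot D=\rho(h)D\rho(h)^*$. Then $h\cdot z_g=z_{hg}$, and so $\|h\cdot z\|\le C$.

\emph{Step 2: a fixed point of full support.}
We claim that for $D,Y_n\in\cP$ and $h_n\in G$,
\begin{equation}\label{eq:distal}
\|h_n\cdot D-Y_n\|_2\to0\quad\Longrightarrow\quad\rk D\le\liminf_n\rk Y_n.
\end{equation}
Let $p=\chi_{[\delta,\infty)}(z)$ with $\delta>0$. Then $\|\rho(h)p\|^2\le C/\delta$ for all $h$. With $X_n=h_n\cdot D-Y_n$, we have
\[
D=h_n^{-1}\cdot(pX_np)+h_n^{-1}\cdot(X_n-pX_np)+h_n^{-1}\cdot Y_n.
\]
The first term tends to $0$ in $\|\cdot\|_2$, and the second has rank at most $2\Tr(f-p)$. Apply Lemma \ref{lem:lsc} and let $\delta\to0$ to get \eqref{eq:distal}.

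Let $Z\subseteq\cP$ be the $\|\cdot\|_2$-closed convex hull of $G\cdot z$. It is weakly compact in $L^2(\cP)$. By \eqref{eq:distal} with $Y_n=0$, the Ryll-Nardzewski theorem applies and gives a fixed point $z_\infty\in Z$. Let $e$ be the complement in $f$ of the support of $z_\infty$. As $\Tr(ez_\infty)=0$, there are $h_n$ with $\Tr(e(h_n\cdot z))\to0$, and then $\|e(h_n\cdot z)\|_2\to0$. Now \eqref{eq:distal}, with $D=z$ and $Y_n=(f-e)(h_n\cdot z)$, gives $\Tr f\le\Tr(f-e)$. So $z_\infty$ has support $f$.

\emph{Step 3: the inner product.}
Choose finitely supported probability measures $\mu_n$ on $G$ such that $\int z_g\,d\mu_n(g)\to z_\infty$ in $\|\cdot\|_2$. Taking limits along a free ultrafilter, define
\[
\langle v,w\rangle_\cK=\lim_n\int\langle v(g),w(g)\rangle\,d\mu_n(g),\qquad v,w\in W.
\]
Left multiplication by $N$ is a $*$-representation for this form, and for $x\in N$,
\begin{equation}\label{eq:bdd}
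\|xv\|_\cK\le\sqrt\lambda\,\|v\|\|x\|_2,\qquad\|vx\|_\cK\le\|v\|\|x\|_2.
\end{equation}
For a finitely supported row $\mathbf x=(x_g)$ over $N$, put $v_{\mathbf x}=\sum_g2^{-\ell(g)}x_gag$. Then $v_{\mathbf x}(\eta)=\mathbf x\,\mathbf a(\eta)$, so for $h\in G$,
\[
\|v_{\mathbf x}h\|_\cK^2=\tau\big(\mathbf x(h\cdot z_\infty)\mathbf x^*\big)=\tau(\mathbf xz_\infty\mathbf x^*)=\|v_{\mathbf x}\|_\cK^2.
\]
The $v_{\mathbf x}$ are dense in $W$ for the norm $\sup_{u\in U(N)}\|v(u)\|_2$. This norm dominates $\|\cdot\|_\cK$ and is invariant under right multiplication by $U(N)$. Together with \eqref{eq:bdd} and the density of $G$, this shows that $\|vu\|_\cK=\|v\|_\cK$ for all $v\in W$ and $u\in U(N)$. So the separated completion $\cK$ is an $N$-bimodule, whose actions are normal by \eqref{eq:bdd}. As a left module, $\cK$ is the $L^2$-closure of the rows $\mathbf xz_\infty^{1/2}$, which has dimension $\Tr f\le\lambda$.

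It remains to see that the form is definite. Suppose that $\|v\|_\cK=0$, and approximate $v$ by $v_{\mathbf x_n}$ in the norm above. For $p=\chi_{[\delta,\infty)}(z_\infty)$ we get $\|\mathbf x_np\|_2\to0$. So $v(g)=\lim_n\mathbf x_n(f-p)\mathbf a(g)$ has rank at most $\Tr(f-p)$. Letting $\delta\to0$ gives $v(g)=0$ for all $g\in G$, and thus $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
(1)$\Rightarrow$(2): We may assume $a\neq0$. Let $\cK$ be given by Proposition \ref{prop:inner}. Applying that proposition to $a^*$ and taking adjoints, we obtain a second completion $\cK'$ of $W$, of right dimension at most $\lambda$. For $w_1,\dots,w_k\in W$, the map $(x_i)\mapsto\sum_iw_ix_i$ extends to bounded right module maps from $L^2(N)^k$ to $\cK$ and to $\cK'$. A closed right submodule of $L^2(N)^k$ is the closure of its intersection with $N^k$, so the two maps have the same kernel. The closures of their ranges therefore have the same dimension. Taking the supremum over $w_1,\dots,w_k$ shows that $\cK$ has right dimension at most $\lambda$. By Lemma \ref{lem:ss}, $W=\cK^\circ$.

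(2)$\Rightarrow$(3): $\cK^\circ$ is finitely generated on each side.

(3)$\Rightarrow$(1): Suppose that $W=\Span NaN\subseteq\sum_{i\le k}Na_i$. Given a nonzero projection $p\in M$, choose $m$ with $1/(2m)\le\tau(p)\le1/m$, and take $m\times m$ matrix units $(e_{rs})$ in $N$ as before. Then $pH=[N\xi]$ for some $\xi=e_{11}\xi$. Put $\vec\xi=(e_{r1}\xi)_r\in H^m$. Applying the operators $we_{1r}$ to $\vec\xi$ shows that
\[
(W\xi)^m\subseteq W\vec\xi\subseteq\sum_{i\le k}Na_i\vec\xi.
\]
Hence $\tau(s_l(ap))=\dim_N[W\xi]\le k/m\le2k\tau(p)$. The same argument applies to $a^*$.

For the last assertion, let $0\neq a\in\Blin(M)$. Write $a=c\vec x$, where $c$ is a basis of $W\cong\theta(1)N^n$. Put $K=\theta(1)H^n$, and let $V$ be the space of $N$-module maps $K\to H$, where $N$ acts on $K$ through $\theta$. The commutant $\tilde M$ of $\theta(N)$ on $K$ contains the diagonal copy of $M$, with index $[\theta(1)M_n(N)\theta(1):\theta(N)]<\infty$. Both $K$ and $H$ are nonzero $N$-modules of finite dimension. So there are finitely many $v_j,w_j\in V$ with $\sum_jv_j^*v_j=1_K$ and $\sum_jw_jw_j^*=1_H$, and it follows that $V=\sum_jMv_j=\sum_jw_j\tilde M$. As $\tilde M$ is a finitely generated right $M$-module \cite{PP}, $V$ is finitely generated over $M$ on each side.

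The map $v\mapsto v\vec x$ is an $M$-bimodule map $V\to\cB(H)$ whose range contains $a$. So $a$ quasi-normalizes $M$. The implication (3)$\Rightarrow$(1), with $M$ and $N$ exchanged, gives $a\in\Blin(N)$. The reverse inclusion follows by symmetry.
\end{proof}

\section{The poset of admissible algebras}\label{sec:poset}

Let $\cA$ be an admissible algebra over $M$, with norm closure $A$. By Theorem \ref{thm:structure}, the roles of $M$ and $N$ are symmetric. The letter $S$ will stand for either of them, and $S^c$ for the other. A \emph{finite $S$-bimodule in $\cA$} is an algebraic $S$-subbimodule $W\subseteq\cA$ with finitely many generators. By Theorem \ref{thm:structure} and Lemma \ref{lem:ss}, it is isomorphic to $\cK^\circ$ for a bifinite $\cK$, so it has a basis.

\subsection{Averaging}
Apply the mean ergodic theorem \cite{AB} to the universal representation of the discrete group $U(S)$. It gives a net $(\mu_\alpha)$ of finitely supported probability measures on $U(S)$ whose image in every unitary representation converges strongly to the projection onto the invariant vectors. We write $\Av_{u\in U(S)}F(u)$ for the strong limit of $\int F\,d\mu_\alpha$, when it exists. A positive functional $\psi$ on $A$ is \emph{$S$-central} if $\psi(uau^*)=\psi(a)$ for all $u\in U(S)$ and $a\in A$.

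\begin{lemma}\label{lem:av}
The formula $E_{S^c}(a)=\Av_{u\in U(S)}uau^*$ defines a conditional expectation $A\to S^c$ which is invariant under conjugation by $U(S)$. Every $S$-central positive functional $\psi$ on $A$ satisfies $\psi=\psi\circ E_{S^c}$.
\end{lemma}

\begin{proof}
It suffices to treat $a\in\cA$. Write $a=c\vec x$, with $c$ a basis of $\Span SaS\cong\theta(1)S^n$. Then $uau^*=c\,\theta(u)\vec xu^*$. The averages $\vec x_\alpha$ of $\theta(u)\vec xu^*$ are bounded in operator norm. They converge in $\|\cdot\|_2$ to the projection $\vec x_\infty$ of $\vec x$ onto the invariant vectors. So $\vec x_\infty\in\theta(1)S^n$, and $c\vec x_\alpha\to c\vec x_\infty\in S^c$ strongly. The limit does not change if $a$ is conjugated by a unitary of $S$. As a pointwise limit of averages, $E_{S^c}$ is unital, completely positive, and $S^c$-bimodular.

If $\psi$ is $S$-central, then $\psi|_S=\psi(1)\tau$. By Cauchy--Schwarz,
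\[
|\psi(a)-\psi(E_{S^c}(a))|^2=|\psi(c(\vec x_\alpha-\vec x_\infty))|^2\le\psi(cc^*)\psi(1)\|\vec x_\alpha-\vec x_\infty\|_2^2\to0.\qedhere
\]
\end{proof}

The state $\varphi=\tau\circ E_M$ is both $N$-central and $M$-central. Hence $\varphi=\varphi\circ E_N=\tau\circ E_N$, and $\varphi(xy)=\tau(x)\tau(y)$ for $x\in M$ and $y\in N$.

Let $\cH=L^2(A,\varphi)$, and write $\hat a$ for the image of $a\in A$. The algebra $A$ acts on the left. The formula $R(x)\hat a=\widehat{ax}$ gives commuting right actions of $M$ and $N$, which are normal because $\|\widehat{ax}\|\le\|a\|\|x\|_2$. Let $e_S$ be the projection onto $[\hat S]=L^2(S)$, so that $e_S\hat a=\widehat{E_S(a)}$. The $\|\cdot\|_2$-convergence in the proof of Lemma \ref{lem:av} gives
\begin{equation}\label{eq:jones}
e_S=\Av_{u\in U(S^c)}uR(u^*).
\end{equation}

\subsection{The bimodule $\cH$}

\begin{lemma}\label{lem:H}
Let $W$ be a finite $S$-bimodule in $\cA$, and let $P_W$ be the projection onto $[\hat W]$.
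\begin{enumerate}
\item $[\hat W]$ is bifinite, and $w\mapsto\hat w$ is an isomorphism of $W$ onto $[\hat W]^\circ$. Consequently, a bifinite $S$-bimodule lies in $\cC_S(\cA)$ if and only if it is contained in a multiple of $\cH$.
\item $W$ is weak$^*$-closed in $\cB(H)$.
\item $P_W$ commutes with the projection onto any $S^c$-subbimodule of $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The set $\{a\in\cA:\hat a=0\}$ is an $S$-bimodule. Suppose it contains some $a\ne0$, and let $c$ be a basis of $\Span Sa^*S$. By \eqref{eq:comm}, $cc^*$ is a nonzero positive element of $S^c$. But $\tau(cc^*)=\sum_i\|\widehat{c_i^*}\|^2=0$, a contradiction. So $w\mapsto\hat w$ is injective.

If $c$ is a basis of $W\cong\cK^\circ$, then $\|\widehat{c\vec x}\|\le\|c\|\|\vec x\|_2$. We get a bounded bimodule map $\cK\to[\hat W]$ with dense range. Its kernel has no nonzero bounded vectors, so it is zero. Thus $[\hat W]\cong\cK$, and $\hat W=[\hat W]^\circ$ by Lemma \ref{lem:ss}. The consequence follows because the spaces $[\hat W]$ span $\cH$.

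(2): By (1), we can choose the basis so that $\vec x\mapsto\widehat{c\vec x}$ is isometric on $\theta(1)L^2(S)^n$. Then
\begin{equation}\label{eq:onb}
E_S(c_i^*c_j)=\theta(1)_{ij},\qquad w=\sum_ic_iE_S(c_i^*w)\ \text{ for }w\in W,\qquad P_W=\sum_ic_ie_Sc_i^*.
\end{equation}
A bounded net in $W$ therefore has bounded coefficients, and these have weak$^*$-convergent subnets. Apply the Krein--\v Smulian theorem.

(3): By \eqref{eq:jones} and \eqref{eq:onb},
\[
P_W=\Av_{u\in U(S^c)}\Big(\sum_ic_iuc_i^*\Big)R(u^*).
\]
The sum belongs to $S^c$ by \eqref{eq:comm}. So $P_W$ lies in the von Neumann algebra generated by the left and right actions of $S^c$.
\end{proof}

\subsection{Tensor classes}
A \emph{tensor class over $S$} is a class of bifinite $S$-bimodules which contains $L^2(S)$ and is closed under isomorphism, finite direct sums, subbimodules, conjugation, and fusion.

\begin{proposition}\label{prop:galois}
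The map $\cA\mapsto\cC_S(\cA)$ is an order isomorphism from the admissible algebras over $M$ onto the tensor classes over $S$. Its inverse sends $\cC$ to
\[
\cA_\cC=\{a\in\cB(H):\Span SaS\cong\cK^\circ\text{ for some }\cK\in\cC\}.
\]
\end{proposition}

\begin{proof}
Let $\cC$ be a tensor class. By Lemma \ref{lem:ss} and Theorem \ref{thm:structure}, $\cA_\cC$ is admissible and $\cC_S(\cA_\cC)\subseteq\cC$. If $\cK\in\cC$ is irreducible, a nonzero row satisfying \eqref{eq:row} embeds $\cK^\circ$ in $\cA_\cC$. So $\cC_S(\cA_\cC)=\cC$.

Now let $\cA$ be admissible. To see that $\cC_S(\cA)$ is a tensor class, only fusion needs an argument. Let $W_1,W_2$ be finite $S$-bimodules in $\cA$. For $u\in U(S^c)$, the formula $v\otimes w\mapsto vu^*w$ defines a bimodule map $W_1\otimes_SW_2\to\cA$. We show that these maps separate points. Take a basis $c$ of $W_1$ satisfying \eqref{eq:onb}. Every element of $W_1\otimes_SW_2$ has the form $\sum_ic_i\otimes w_i$ with $\vec w=\theta(1)\vec w$. If it is killed by all the maps, then
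\[
w_j=\sum_iE_S(c_j^*c_i)w_i=\Av_{u\in U(S^c)}uc_j^*\sum_ic_iu^*w_i=0.
\]
So every irreducible summand of $W_1\otimes_SW_2$ embeds in $\cA$, as required.

Finally, we show that $\cA=\cA_{\cC_S(\cA)}$. It suffices to prove that a bimodule $W'\subseteq\cB(H)$ which is isomorphic to a finite $S$-bimodule $W\subseteq\cA$ lies in $\cA$. Let $c$ be a basis of $W$ satisfying \eqref{eq:onb}, and let $c'$ be the corresponding basis of $W'$. Then
\[
c_j'=\sum_ic_i'E_S(c_i^*c_j)=\Av_{u\in U(S^c)}\Big(\sum_ic_i'uc_i^*\Big)c_ju^*.
\]
By \eqref{eq:comm}, $c_j'$ is in the weak$^*$ closure of $\Span S^cc_jS^c\subseteq\cA$. This space is weak$^*$-closed by Lemma \ref{lem:H}(2).
\end{proof}

\begin{remark}\label{rem:qura}
A quantum coarse structure on $M$ \cite{BES2} is a family of weak$^*$-closed $N$-bimodules in $\cB(H)$ which contains $N$ and is closed under weak$^*$-closed subbimodules, adjoints, and weak$^*$-closed sums and products. Its quantum uniform Roe algebra is the norm closure of its union. By Lemmas \ref{lem:ss} and \ref{lem:H}(2), the finite $N$-bimodules in an admissible algebra form such a structure. Conversely, the union of a quantum coarse structure is a $*$-algebra containing $N$. So it is admissible as soon as it contains $M$ and lies in $\Blin(M)$.
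\end{remark}

\section{A dichotomy for factors inside support expansion algebras}\label{sec:dich}

We keep the notation of Section \ref{sec:poset}. The algebra $M_n(A)$ acts on the left of $\cH^n$, while $M$ and $N$ act on the right. Here is the technical heart of the paper. No weak continuity is assumed of the inclusion in its statement.

\begin{theorem}\label{thm:dich}
Let $Q$ be a \II\ factor which is a \cstar-subalgebra of $M_n(A)$, and suppose that its unit satisfies $1_Q\cH^n\ne0$. Then, for some $S\in\{M,N\}$, the space $1_Q\cH^n$ contains a nonzero $Q$-invariant right $S$-submodule of finite dimension.
\end{theorem}

Let $\Tr_S$ be the trace on the semifinite factor $R(S)'\subseteq\cB(\cH^n)$ which gives the dimension of right $S$-submodules. For $\eta\in A^n$, define $L_\eta\colon L^2(S)\to\cH^n$ by $L_\eta x=\widehat{\eta x}$, and put $T^S_\eta=L_\eta L_\eta^*\in R(S)'$. Then, for $b\in M_n(A)$ and $Y\in R(S)'$,
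\begin{equation}\label{eq:T}
0\le T^S_\eta\le\|\eta\|^2,\qquad T^S_{b\eta}=bT^S_\eta b^*,\qquad\Tr_S(YT^S_\eta)=\langle Y\hat\eta,\hat\eta\rangle.
\end{equation}
Fix $\xi\in A^n$ with $\|\xi\|\le1$ and $1_Q\hat\xi\ne0$, and define $\omega(x)=\langle x\hat\xi,\hat\xi\rangle$ for $x\in Q$. In the next two lemmas we assume that the conclusion of Theorem \ref{thm:dich} fails.

\begin{lemma}\label{lem:escape}
Let $q\in Q$ be a nonzero projection, and let $Y_S\in R(S)'$ be positive and of finite trace for $S=M,N$. Then
\[
\inf_{u\in U(qQq)}\Big(\Tr_M(Y_MT^M_{u\xi})+\Tr_N(Y_NT^N_{u\xi})\Big)=0.
\]
\end{lemma}

\begin{proof}
First, $q\cH^n$ contains no nonzero $qQq$-invariant right $S$-submodule $\cL$ of finite dimension. Indeed, choose finitely many $v_j\in Qq$ with $\sum_jv_jv_j^*=1_Q$. Then $[Q\cL]\subseteq[\sum_jv_j\cL]$ would have finite dimension.

Consider the closed convex hull of the pairs $(T^M_{u\xi},T^N_{u\xi})$, $u\in U(qQq)$, in the Hilbert space $L^2(R(M)')\oplus L^2(R(N)')$. Its element of least norm is a pair of positive operators which are supported under $q$ and commute with $qQq$. Their spectral projections for $[\delta,\infty)$ have finite trace, so they vanish by the first paragraph. Thus $0$ is in the closed convex hull. Pair it with $(Y_M,Y_N)$.
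\end{proof}

\begin{lemma}\label{lem:far}
Let $q\in Q$ be a projection with $\omega(q)>0$, and let $d>0$. There is a contraction $x\in qQq$ such that
\[
\operatorname{dist}\big(x\hat\xi,[\hat W]^n\big)\ge\tfrac12\,\omega(q)^{1/2}
\]
for every finite $N$-bimodule $W$ in $\cA$ for which $[\hat W]$ has right dimension at most $d$.
\end{lemma}

\begin{proof}
Fix a large $k\in\N$ and put $\delta=k^{-2}$. We choose recursively unitaries $u_1,\dots,u_k\in qQq$ and finite $M$-bimodules $V_1,\dots,V_k$ in $\cA$. Write $\zeta_i=u_i\hat\xi$, $T_i=T^N_{u_i\xi}$, and $F_i=P_{V_i}\otimes1_n$. We require, for all $i$ and all $j>i$, that
\[
\|\zeta_i-F_i\zeta_i\|\le\delta,\qquad\|F_i\zeta_j\|\le\delta,\qquad\Tr_N(T_iT_j)\le\delta.
\]
To choose $u_j$, use \eqref{eq:T} and Lemma \ref{lem:escape} with $Y_M=\sum_{i<j}F_i$ and $Y_N=\sum_{i<j}T_i$. Then $V_j$ exists because $\cA$ is dense in $A$.

Let $W$ be as in the statement and put $P=P_W\otimes1_n$. By Lemma \ref{lem:H}(3), $P$ commutes with each $F_i$. So for $i<j$,
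\[
|\langle P\zeta_i,\zeta_j\rangle|\le\delta+|\langle PF_i\zeta_i,\zeta_j\rangle|=\delta+|\langle P\zeta_i,F_i\zeta_j\rangle|\le2\delta,
\]
and similarly $|\langle\zeta_i,\zeta_j\rangle|\le2\delta$. For the diagonal terms, we have $\Tr_N(T_i^2)\le1$ and $\Tr_NP\le nd$. Hence
\[
\sum_i\|P\zeta_i\|^2=\Tr_N\Big(P\sum_iT_i\Big)\le(nd)^{1/2}\Big\|\sum_iT_i\Big\|_2\le\big(nd(k+1)\big)^{1/2}.
\]
Consequently, for any choice of signs, $y=k^{-1/2}\sum_i\pm u_i$ satisfies
\begin{equation}\label{eq:y}
\|Py\hat\xi\|^2\le\frac{(nd(k+1))^{1/2}+2}{k},\qquad\|y\hat\xi\|^2\ge\omega(q)-\frac2k.
\end{equation}

The average of $|y|^4$ over all signs is $k^{-2}$ times a sum of at most $3k^2$ unitaries of $qQq$. So we can fix signs, independently of $W$, with $\omega(|y|^4)\le3\omega(q)$. Write $y=v|y|$ and put $x=v\min(|y|,1)$. Since $\max(t-1,0)\le t^2/4$ for $t\ge0$,
\[
\|(y-x)\hat\xi\|^2\le\tfrac1{16}\,\omega(|y|^4)\le\tfrac3{16}\,\omega(q).
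\]
Therefore
\[
\|(1-P)x\hat\xi\|\ge\|y\hat\xi\|-\|Py\hat\xi\|-\tfrac{\sqrt3}4\,\omega(q)^{1/2}.
\]
As $1-\sqrt3/4>1/2$, the lemma follows from \eqref{eq:y} when $k$ is large enough in terms of $n$, $d$, and $\omega(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Suppose the conclusion fails. Every projection $p\in Q$ with $\omega(p)>0$ is a sum of two projections on which $\omega$ is positive, as one sees inside a unital copy of $M_2(\C)$ in $pQp$. So there are pairwise orthogonal projections $q_1,q_2,\ldots\in Q$ with $t_r=\omega(q_r)^{1/2}>0$.

For each $r$, choose $\mu_r>0$ and $\eta_r\in(\cA\cap B_{\mu_r})^n$ with $\|\eta_r-q_r\xi\|\le t_r/8$. Let $x_r\in q_rQq_r$ be given by Lemma \ref{lem:far} for $d=r\mu_r$. Form the sum $x=\sum_rx_r$ in the von Neumann algebra $Q$. It is a contraction, and $xq_r=x_r$.

Since $x\in M_n(A)$, there are $\lambda>0$ and a matrix $b$ with entries in $\cA\cap B_\lambda$ such that $\|x-b\|\le1/8$. Then
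\[
\|x_r\hat\xi-\widehat{b\eta_r}\|\le\|x-b\|\|q_r\hat\xi\|+\|b\|\|q_r\xi-\eta_r\|\le\Big(\frac18+\frac9{64}\Big)t_r<\frac{t_r}2.
\]
The $n$ entries of $b\eta_r$ belong to $B_{n\lambda\mu_r}$. By Theorem \ref{thm:structure}, they generate a finite $N$-bimodule $W$ for which $[\hat W]$ has right dimension at most $n^2\lambda\mu_r$. For $r\ge n^2\lambda$, this contradicts the choice of $x_r$.
\end{proof}

\begin{corollary}[Theorem \ref{D}]\label{cor:emb}
A \II\ factor $Q$ which is a unital \cstar-subalgebra of $\Clin(M)$ embeds into an amplification of $M$ or of $M^{\op}$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:dich} gives a unital $*$-homomorphism from $Q$ into the commutant of a nonzero right $S$-module of finite dimension. That commutant is an amplification of $S$.
\end{proof}

\section{A characterization of stable isomorphism}\label{sec:morita}

For $i=1,2$, let $\cA_i$ be an admissible algebra over $M_i$. The objects attached to it in Section \ref{sec:poset} are denoted by $A_i$, $N_i$, $\varphi_i$, and $\cH_i$. Unital \cstar-algebras are stably isomorphic if and only if they are Morita equivalent \cite{BGR}.

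\begin{theorem}[Theorem \ref{B}]\label{thm:main}
The algebras $A_1$ and $A_2$ are Morita equivalent if and only if $\cC_{M_1}(\cA_1)$ is coarsely equivalent to $\cC_S(\cA_2)$ for some $S\in\{M_2,N_2\}$.
\end{theorem}

We begin with four lemmas for the forward implication. Suppose that $A_1$ and $A_2$ are Morita equivalent. Then there is a unital \cstar-algebra $\bA$, the linking algebra, with full projections $p_1+p_2=1$ such that $A_i=p_i\bA p_i$. Let $\bH_i$ be the separated completion of $\bA p_i$ for the inner product $\varphi_i(\eta^*\xi)$. It carries a left action of $\bA$ and right actions of $M_i$ and $N_i$. We have $p_i\bH_i=\cH_i$, and we put
\[
\cH_{12}=p_1\bH_2,\qquad\cH_{21}=p_2\bH_1.
\]
Both are nonzero because $p_1$ and $p_2$ are full. Below, $Q\in\{M_1,N_1\}$ and $S\in\{M_2,N_2\}$. Each lemma also holds with the indices $1$ and $2$ exchanged.

\subsection{Comparing the two canonical representations}

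\begin{lemma}\label{lem:gen}
On $\bH_2$, the $*$-algebra $\Span\bA R(S^c)$ is strongly dense in $R(S)'$.
\end{lemma}

\begin{proof}
Let $Y$ commute with $\bA$ and $R(S^c)$. By \eqref{eq:jones}, $Y$ commutes with the projection onto $L^2(S)\subseteq\cH_2$. On that subspace it commutes with the left action of $S$, so it agrees there with $R(x)$ for some $x\in S$. As $\hat p_2$ is cyclic for $\bA$, we get $Y=R(x)$. Now apply the bicommutant theorem.
\end{proof}

Write $Q\prec S$ if $\cH_{12}$ is the closed span of its right-finite $Q$--$S$-subbimodules. Define $S\prec Q$ in the same way, using $\cH_{21}$.

\begin{lemma}\label{lem:prec}
Each $Q\in\{M_1,N_1\}$ acts normally on $\cH_{12}$, and $Q\prec M_2$ or $Q\prec N_2$.
\end{lemma}

\begin{proof}
By fullness, there are $w_1,\dots,w_n\in p_1\bA p_2$ with $\sum_jw_jw_j^*=p_1$. The map $a\mapsto(w_j^*aw_k)_{j,k}$ embeds $A_1$ into $M_n(A_2)$, and $\zeta\mapsto(w_j^*\zeta)_j$ identifies $\cH_{12}$ with $1_Q\cH_2^n$. By Theorem \ref{thm:dich}, for some $S$ there is a nonzero $Q$-invariant right $S$-submodule $\cL\subseteq\cH_{12}$ of finite dimension. On any such $\cL$, the factor $Q$ acts through a unital $*$-homomorphism into a \II\ factor, hence normally.

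Let $z$ be the projection onto the closed span of all such $\cL$. If $b\in\cA_1$, then $Qb\subseteq\sum_jb_jQ$ for finitely many $b_j\in\cA_1$, by Theorem \ref{thm:structure}. So $[Qb\cL]\subseteq[\sum_jb_j\cL]$ has finite dimension. For $y\in S^c$, the space $[R(y)\cL]$ is also of this kind. Thus $z\in p_1R(S)'p_1$ commutes with $A_1$ and $R(S^c)$. By Lemma \ref{lem:gen}, $z$ is central in the factor $p_1R(S)'p_1$, so $z=p_1$.
\end{proof}

The next lemma is the link between $\varphi_1$ and $\varphi_2$.

\begin{lemma}\label{lem:induce}
Let $\cL\subseteq\cH_{12}$ be a right-finite $Q$--$S$-subbimodule. As an $\bA$--$Q$-bimodule, $\bH_2\boxtimes_S\overline\cL$ is contained in a multiple of $\bH_1$.
\end{lemma}

\begin{proof}
Let $F\in R(S)'$ be the projection onto $\cL$, which has finite trace. The standard identification $\bH_2\boxtimes_S\overline{\bH_2}=L^2(R(S)',\Tr_S)$ gives
\[
\bH_2\boxtimes_S\overline\cL=L^2(R(S)',\Tr_S)F,
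\]
with $\bA$ and $Q$ acting by left and right multiplication. By Lemma \ref{lem:gen}, the vectors $\zeta=R(y)F$, $y\in S^c$, generate this space as a left $\bA$-module. They satisfy $x\zeta=\zeta x$ for $x\in Q$, and in particular $p_1\zeta=\zeta$. So each $[\bA\zeta]$ is a subbimodule, and it suffices to embed it into $\bH_1$.

The functional $\psi(a)=\langle a\zeta,\zeta\rangle$ on $A_1$ is $Q$-central. It is normal on $Q^c$, by Lemma \ref{lem:prec} applied to $Q^c$. By Lemma \ref{lem:av}, there is $h\in L^1(Q^c)_+$ such that
\[
\psi(a)=\tau(hE_{Q^c}(a)),\qquad a\in A_1.
\]
The vector $\zeta'=h^{1/2}\in L^2(Q^c)\subseteq\cH_1$ induces the same functional on $A_1$, and it also satisfies $x\zeta'=\zeta'x$ for $x\in Q$. Therefore $b\zeta\mapsto b\zeta'$, for $b\in\bA p_1$, extends to an isometric bimodule map $[\bA\zeta]\to\bH_1$.
\end{proof}

\begin{lemma}\label{lem:exclude}
If $\cH_{21}$ contains a nonzero left-finite $S$--$Q$-subbimodule $\cX$, then $S\prec Q$.
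\end{lemma}

\begin{proof}
We work on $\cH_{21}$. For $\xi\in p_2\bA p_1$ and $z\in\Span QQ^c$, we have $\|\widehat{\xi z}\|^2\le\|\xi\|^2(\tau\otimes\tau)(z^*z)$. So the right actions of $Q$ and $Q^c$ extend to a normal right action of $Q\bar\otimes Q^c$. Since $Q^c$ has infinite index in $Q\bar\otimes Q^c$, every nonzero closed subspace invariant under both right actions has infinite dimension over $Q^c$.

Suppose that $S\not\prec Q$. By Lemma \ref{lem:prec}, $S\prec Q^c$. So there is a right-finite $S$--$Q^c$-subbimodule which is not orthogonal to $\cX$. Let $P$ be its projection. Let $T$ be the element of least norm in the closed convex hull of
\[
\{R(u)PR(u)^*:u\in U(Q)\}\subseteq L^2(R(Q^c)',\Tr_{Q^c}).
\]
Then $T$ is a weak$^*$ limit of convex combinations of these projections, and it commutes with $S$, $R(Q^c)$, and $R(Q)$.

Let $X$ be the projection onto $\cX$, and let $\Tr'$ be the trace on the commutant of the left action of $S$. Then $\Tr'(X)<\infty$ and $X$ commutes with $R(Q)$. So the normal functional $Y\mapsto\Tr'(XYX)$ takes the same positive value at every $R(u)PR(u)^*$, and hence at $T$. Thus $T\ne0$. For small $\delta>0$, the range of $\chi_{[\delta,\infty)}(T)$ is nonzero, invariant under both right actions, and of finite dimension over $Q^c$. This contradicts the first paragraph.
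\end{proof}

\subsection{Constructing the equivalences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
($\Rightarrow$) Let $Q=M_1$. By Lemma \ref{lem:prec}, for some $S$ there is a nonzero right-finite $Q$--$S$-subbimodule $\cL_0\subseteq\cH_{12}$. Compress the conclusion of Lemma \ref{lem:induce} by $p_2$. As $L^2(S)\subseteq\cH_2$, we find that the left-finite $S$--$Q$-bimodule $\overline{\cL_0}$ is contained in a multiple of $\cH_{21}$. So $\cH_{21}$ has a nonzero left-finite $S$--$Q$-subbimodule. By Lemma \ref{lem:exclude}, it fails to be orthogonal to some right-finite one. Hence $\cH_{21}$ has a nonzero bifinite $S$--$Q$-subbimodule.

Write $\cC_1=\cC_Q(\cA_1)$ and $\cC_2=\cC_S(\cA_2)$. Let $\cD_{12}$ be the class of bifinite $Q$--$S$-bimodules contained in a multiple of $\cH_{12}$, and define $\cD_{21}$ likewise. Each member of $\cD_{12}$ is a finite direct sum of copies of irreducible subbimodules of $\cH_{12}$. Compress Lemma \ref{lem:induce} by $p_2$ and by $p_1$, and use Lemma \ref{lem:H}(1). This gives
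\begin{equation}\label{eq:D}
\cK\boxtimes_S\overline\cL\in\cD_{21}\quad\text{and}\quad\cL'\boxtimes_S\overline\cL\in\cC_1\qquad\text{for all }\cK\in\cC_2,\ \cL,\cL'\in\cD_{12}.
\end{equation}
The same holds with the indices exchanged. Taking $\cK$ trivial shows that conjugation exchanges $\cD_{12}$ and $\cD_{21}$. So by the first paragraph there is a nonzero $\cL\in\cD_{12}$.

Let $\cK\in\cC_2$. The bimodule $\cL\boxtimes_S\cK$ is the conjugate of $\overline\cK\boxtimes_S\overline\cL\in\cD_{21}$, so it lies in $\cD_{12}$. By \eqref{eq:D}, $\cL\boxtimes_S\cK\boxtimes_S\overline\cL\in\cC_1$. The symmetric argument, applied to $\overline\cL\in\cD_{21}$, gives the other condition in Definition \ref{def:ce}.

($\Leftarrow$) Let $Q$, $\cC_1$, and $\cC_2$ be as above, and let $\cL$ implement a coarse equivalence. Put $H_i=L^2(M_i)$. Let $X$ be the set of $a\in\cB(H_2,H_1)$ such that $\Span QaS$ is isomorphic to an algebraic subbimodule of
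\[
(\cK_1\boxtimes_Q\cL\boxtimes_S\cK_2)^\circ\qquad\text{for some }\cK_1\in\cC_1,\ \cK_2\in\cC_2.
\]
By Lemma \ref{lem:ss}, $X$ is a linear space and $\cA_1X\cA_2\subseteq X$. The same lemma, Definition \ref{def:ce}, and Proposition \ref{prop:galois} give $XX^*\subseteq\cA_1$ and $X^*X\subseteq\cA_2$.

Choose a nonzero row $c$ satisfying \eqref{eq:row} for $\cL$. Its entries are in $X$, and $cc^*$ is a nonzero element of $N_1$ by \eqref{eq:comm}. Since $N_1$ is simple, the ideal $\Span XX^*$ of $\cA_1$ contains $1$. Using $\overline\cL$ in place of $\cL$ shows that $\Span X^*X=\cA_2$. So the norm closure of $X$ is an $A_1$--$A_2$ imprimitivity bimodule.
\end{proof}

\section{The two ends of the poset}\label{sec:ends}

We now apply Theorem \ref{thm:main} to the largest and the smallest admissible algebra.

\begin{corollary}[Theorem \ref{A}]\label{cor:lin}
$\Clin(M_1)$ and $\Clin(M_2)$ are stably isomorphic if and only if $M_1$ is virtually isomorphic to $M_2$ or to $M_2^{\op}$.
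\end{corollary}

\begin{proof}
By Proposition \ref{prop:galois}, $\cC_S(\Blin(M))$ is the class of all bifinite $S$-bimodules. Any nonzero bifinite bimodule implements a coarse equivalence between two such classes.
\end{proof}

\begin{corollary}[Theorem \ref{C}]\label{cor:connes}
$\mathrm{C}^*(M_1,M_1')$ and $\mathrm{C}^*(M_2,M_2')$ are stably isomorphic if and only if $M_1$ is isomorphic to an amplification of $M_2$ or of $M_2^{\op}$.
\end{corollary}

\begin{proof}
The tensor class of $\Span MM'$ consists of the finite multiples of the trivial bimodule. An isomorphism of $M_1$ with an amplification of $S$ gives an invertible $M_1$--$S$-bimodule, and this implements a coarse equivalence of the trivial classes.

Conversely, let $\cL$ implement a coarse equivalence. Passing to a summand, we may assume that $\cL$ is irreducible. The commutant $\cP$ of the right action of $S$ on $\cL$ is an amplification of $S$ which contains $M_1$, with $M_1'\cap\cP=\C$. The $M_1$-bimodule $L^2(\cP)=\cL\boxtimes_S\overline\cL$ is a multiple of the trivial one, so it is generated by its central vectors. These are the scalars, and so $\cP=M_1$.
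\end{proof}

\begin{example}
Rigidity theorems for \II\ factors now pass to support expansion algebras.
\begin{enumerate}
\item Let $\mathcal R$ be the hyperfinite \II\ factor. Every \II\ subfactor of an amplification of $\mathcal R$ is isomorphic to $\mathcal R$ \cite{Con}. So $\mathcal R$ is the only \II\ factor which is a unital \cstar-subalgebra of $\Clin(\mathcal R)$, and $\Clin(M)$ is stably isomorphic to $\Clin(\mathcal R)$ only if $M\cong\mathcal R$.
\item Donvil and Vaes \cite{DV} constructed countable ICC groups $G$ such that, if $L(G)$ is virtually isomorphic to $L(\Lambda)$ for a countable ICC group $\Lambda$, then the groups $G$ and $\Lambda$ are virtually isomorphic. Group factors are isomorphic to their opposites. So the same conclusion follows from a stable isomorphism between $\Clin(L(G))$ and $\Clin(L(\Lambda))$.
\end{enumerate}
\end{example}

\begin{example}
Let $P\subseteq M$ have finite index, with Jones projection $e_P$. The space $\Span Me_PM$ is the set of bounded vectors of $L^2(M)\boxtimes_PL^2(M)$. So $M$, $M'$, and $e_P$ generate an admissible algebra. By Proposition \ref{prop:galois}, its tensor class is generated by this bimodule. Theorem \ref{thm:main} thus classifies the algebras $\mathrm{C}^*(M,e_P,M')$ up to stable isomorphism.
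\end{example}

\begin{remark}
Our theorems apply in particular to $*$-isomorphisms, but we have not determined which stably isomorphic pairs are isomorphic. We have also treated only linear constraints. Whether the algebras defined over a \II\ factor by the nonlinear constraints of \cite{BES1} are rigid is left open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} L.~Alaoglu and G.~Birkhoff, \emph{General ergodic theorems}, Ann. of Math. \textbf{41} (1940), 293--309.

\bibitem{BBFKVW} F.~Baudier, B.~M.~Braga, I.~Farah, A.~Khukhro, A.~Vignati, and R.~Willett, \emph{Uniform Roe algebras of uniformly locally finite metric spaces are rigid}, Invent. Math. \textbf{230} (2022), 1071--1100.

\bibitem{Bis} D.~Bisch, \emph{Bimodules, higher relative commutants and the fusion algebra associated to a subfactor}, Fields Inst. Commun. \textbf{13} (1997), 13--63.

\bibitem{BES1} B.~M.~Braga, J.~Eisner, and D.~Sherman, \emph{Support expansion \cstar-algebras}, arXiv:2211.03739.

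\bibitem{BES2} B.~M.~Braga, J.~Eisner, and D.~Sherman, \emph{A quantization of coarse spaces and uniform Roe algebras}, arXiv:2501.00685.

\bibitem{BF} B.~M.~Braga and I.~Farah, \emph{On the rigidity of uniform Roe algebras over uniformly locally finite coarse spaces}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1007--1040.

\bibitem{BGR} L.~G.~Brown, P.~Green, and M.~A.~Rieffel, \emph{Stable isomorphism and strong Morita equivalence of \cstar-algebras}, Pacific J. Math. \textbf{71} (1977), 349--363.

\bibitem{Con} A.~Connes, \emph{Classification of injective factors}, Ann. of Math. \textbf{104} (1976), 73--115.

\bibitem{DV} M.~Donvil and S.~Vaes, \emph{$\mathrm{W}^*$-superrigidity for cocycle twisted group von Neumann algebras}, Invent. Math. (2025).

\bibitem{Fla} H.~Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

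\bibitem{Kru} K.~Krutoy, \emph{Bijective rigidity of uniform Roe algebras and injectivity of the comparison map}, arXiv:2602.06720.

\bibitem{Kwa} S.~Kwapie\'n, \emph{On the form of a linear operator in the space of all measurable functions}, Bull. Acad. Polon. Sci. \textbf{21} (1973), 951--954.

\bibitem{LR} R.~Longo and K.-H.~Rehren, \emph{Nets of subfactors}, Rev. Math. Phys. \textbf{7} (1995), 567--597.

\bibitem{MV} D.~Mart\'inez and F.~Vigolo, \emph{\cstar-rigidity of bounded geometry metric spaces}, Invent. Math. (2025).

\bibitem{NA} I.~Namioka and E.~Asplund, \emph{A geometric proof of Ryll-Nardzewski's fixed point theorem}, Bull. Amer. Math. Soc. \textbf{73} (1967), 443--445.

\bibitem{PP} M.~Pimsner and S.~Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 57--106.

\bibitem{Pop99} S.~Popa, \emph{Some properties of the symmetric enveloping algebra of a subfactor, with applications to amenability and property T}, Doc. Math. \textbf{4} (1999), 665--744.

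\bibitem{Pop06} S.~Popa, \emph{Strong rigidity of \II\ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. \textbf{165} (2006), 369--408.

\bibitem{SW} J.~\v Spakula and R.~Willett, \emph{On rigidity of Roe algebras}, Adv. Math. \textbf{249} (2013), 289--310.

\bibitem{Sun} V.~S.~Sunder, \emph{\II\ factors, their bimodules and hypergroups}, Trans. Amer. Math. Soc. \textbf{330} (1992), 227--256.

\bibitem{VZ} F.-H.~Vasilescu and L.~Zsid\'o, \emph{Uniformly bounded groups in finite $\mathrm{W}^*$-algebras}, Acta Sci. Math. (Szeged) \textbf{36} (1974), 189--192.

\bibitem{Vig} A.~Vignati, \emph{The rigidity problem for uniform Roe algebras}, arXiv:2602.01998.

\bibitem{Zha} T.~Zhang, \emph{Isomorphism rigidity of uniform Roe algebras over arbitrary uniformly locally finite coarse spaces}, arXiv:2607.15096.

\end{thebibliography}

\end{document}
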